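\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\rd}{\mathrm{d}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\trace}{\mathrm{trace}}

\title{A short proof of the equivariant\\ fixed point formula for Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper gives a short proof of Paoletti's asymptotic fixed point formula
\cite{p-fp} for Toeplitz operators on an isotypical component. The formula is
obtained from the ordinary Szeg\"o kernel by a single stationary phase expansion,
with no recourse to the asymptotics of equivariant kernels.

Let $A$ be an ample line bundle on a connected projective manifold $(M,J)$ of
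complex dimension $\rd$. Give $A$ a Hermitian metric with curvature $-2i\omega$,
where $\omega$ is K\"ahler, and give $M$ the volume form $\vol_M=\omega^{\rd}/\rd!$.
Suppose that a compact connected Lie group $G$, with Lie algebra $\mathfrak g$,
dimension $\rg$ and Haar probability measure $d\nu$, acts on $A\to M$ by holomorphic
unitary automorphisms. Let $\widetilde\gamma$ be a further holomorphic unitary
automorphism of $A$, which commutes with $G$ and covers $\gamma:M\to M$. It acts on
$H^0(M,A^{\otimes k})$ by
$\widetilde\gamma_k(s)=\widetilde\gamma\circ s\circ\gamma^{-1}$.

Fix an irreducible representation $V_\varpi$ of $G$, with character $\chi_\varpi$.
We write $P_{\varpi,k}$ for the orthogonal projector of $L^2(M,A^{\otimes k})$ onto
the isotypical component $H^0(M,A^{\otimes k})_\varpi$.

\begin{defn}
Given $f\in\mathcal C^\infty(M)$, let $M_f$ be multiplication by $f$, and set
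$$
\Psi_{\varpi,k}:=\widetilde\gamma_k\circ P_{\varpi,k}\circ M_f\circ P_{\varpi,k}
\in\mathrm{End}\big(H^0(M,A^{\otimes k})_\varpi\big).
$$
\end{defn}

Several special cases of $\trace(\Psi_{\varpi,k})$ are classical. For trivial $G$
it is given by the holomorphic Lefschetz formula \cite{as} when $f=1$ and $k\gg0$,
and it is expanded in \cite{bdmg} when $\widetilde\gamma=\mathrm{id}$. For general
$G$, with $f=1$ and $\widetilde\gamma=\mathrm{id}$, it is the dimension of the
isotypical component \cite{gs}, \cite{mein}, \cite{p-mm}.

The general formula is expressed on the symplectic reduction. Let $X\subseteq A^*$
be the unit circle bundle and $\alpha$ its connection form. Omitting pull-backs
from $M$ to $X$, we have $d\alpha=2\omega$. Both $G$ and $\widetilde\gamma$ act on
$X$ preserving $\alpha$, and we denote these actions by $gx$ and $\gamma x$. If
$\xi\in\mathfrak g$ generates the vector fields $\xi_M$ and $\xi_X$, the
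corresponding component of the moment map $\Phi:M\to\mathfrak g^*$ satisfies
\begin{equation}\label{eqn:moment}
\Phi^\xi=-\alpha(\xi_X),\qquad d\Phi^\xi=2\,\omega(\xi_M,\cdot).
\end{equation}
When $0$ is a regular value of $\Phi$ and $G$ acts freely on $\Phi^{-1}(0)$, the
projection $p:\Phi^{-1}(0)\to M_0:=\Phi^{-1}(0)/G$ is a Riemannian submersion onto
a K\"ahler manifold, and $A$, $\gamma$, $\widetilde\gamma$ descend to $A_0$,
$\gamma_0$, $\widetilde\gamma_0$.

\begin{defn}
Let $F_1,\dots,F_\ell$ be the connected components of the fixed locus of the
holomorphic isometry $\gamma_0$. Write $\rd_l$ for the complex dimension of $F_l$,
$N_l$ for its normal bundle in $M_0$, and $\widetilde F_l:=p^{-1}(F_l)$.
\begin{enumerate}
\item $c_l(\gamma):=\det_{\mathbb C}\big(\mathrm{id}-d\gamma_0^{-1}|_{N_l}\big)$.
This is nonzero, as $TF_l=\ker(d\gamma_0-\mathrm{id})$.
\item For $m\in\widetilde F_l$, let $g_m$ be the unique element of $G$ with
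$\gamma m=g_m m$; it depends smoothly on $m$. Put
$\chi_\varpi(F_l):=\chi_\varpi(g_m)$.
\item $h_l\in S^1$ is the scalar by which $\widetilde\gamma_0$ acts on $A_0|_{F_l}$.
\item $\overline f\in\mathcal C^\infty(M_0)$ is given by
$\overline f(p(m)):=\int_G f(gm)\,d\nu(g)$.
\end{enumerate}
\end{defn}

The numbers $c_l(\gamma)$, $\chi_\varpi(F_l)$ and $h_l$ do not depend on the point
at which they are computed. Indeed, the automorphisms induced on the bundles $N_l$,
$\widetilde F_l$ and $A_0|_{F_l}$ over $F_l$ preserve their natural connections, and
so commute with parallel transport.

\begin{thm}\label{thm:main}
Let $\varpi$, $f$ and $\widetilde\gamma$ be as above.
\begin{description}
\item[i):] If $\Phi^{-1}(0)$ is empty, then $\Psi_{\varpi,k}=0$ for all large $k$.
\item[ii):] Suppose that $\Phi^{-1}(0)$ is nonempty, that $G$ acts freely on it,
and that $0$ is a regular value of $\Phi$. Then there are constants
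$C_{\varpi la}$ such that, as $k\to+\infty$,
\begin{multline*}
\trace(\Psi_{\varpi,k})\\
\sim\dim(V_\varpi)\sum_{l=1}^\ell\left(\frac k\pi\right)^{\rd_l}
\frac{h_l^k}{c_l(\gamma)}
\left(\chi_\varpi(F_l)\int_{F_l}\overline f\,\vol_{F_l}
+\sum_{a\ge1}k^{-a}\,C_{\varpi la}\right).
\end{multline*}
\end{description}
\end{thm}

This is Theorem 1 of \cite{p-fp}, with the added information that the half-integer
powers of $k$ allowed there do not occur. In \cite{p-fp} the coefficient
$\chi_\varpi(F_l)\int_{F_l}\overline f\,\vol_{F_l}$ is factored out of the bracket.
When it is nonzero, that form follows by division. When it vanishes, the expansion
has to be read as written here, since lower order terms may survive. For example,
take $G$ trivial, $A=\mathcal O_{\mathbb P^1}(1)$, $f=|z_0z_1|^2/\|z\|^4$, and
$\widetilde\gamma$ induced by $\mathrm{diag}(-1,1)$. Then $f$ vanishes at both fixed
points, while for even $k$ the trace is
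$$
\sum_{j=0}^k(-1)^j\,\frac{(j+1)(k-j+1)}{(k+2)(k+3)}=\frac1{2k+6}.
$$

The proof in \cite{p-fp} integrates first over $G$ and then over $M$, and the same
plan is followed in \cite{gal} for rays of weights of a torus. The first integration
produces the equivariant Szeg\"o kernel, whose scaling asymptotics are the main
result of \cite{p-sl}; see \cite{mz} for another approach to them. The second
requires cut-offs that shrink with $k$, integration by parts with small
denominators, smooth families of Heisenberg charts, and remainder estimates on
expanding balls.

None of these steps is needed if one integrates over $G\times M$ at once. The phase
then has a nondegenerate critical manifold, the graph of $m\mapsto g_m$. We compute
its Taylor polynomial of degree two at one point (Lemma \ref{lem:phase}) and evaluate
one Gaussian integral (Lemma \ref{lem:gauss}). For nonabelian $G$ the Hessian involves
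the adjoint action of $g_m$, but this drops out of the integral by the parallelogram
law. The only analytic results quoted are the expansion of the ordinary Szeg\"o kernel
and the stationary phase lemma. Neither involves a group action.

Stationary phase jointly in the group and the manifold is an established idea. The
closest precedents are Paoletti's treatment of the case $f=1$,
$\widetilde\gamma=\mathrm{id}$ in \cite{p-mm}, and Cassanas's reduced trace formulae
on $\mathbb R^{2\rd}$ \cite{cas}, where the critical set has the same form as ours.
Meinrenken \cite{mein} applies the idea to the equivariant index formula. In the
absence of a group, traces of quantized symplectic maps are computed from their
kernels by Charles \cite{ch} and Ioos \cite{ioos}.

\section{Proof of Theorem \ref{thm:main}}

We write $(v,w)=\omega(v,Jw)$ for the Riemannian product on $TM$ and
$\langle v,w\rangle=(v,w)-i\omega(v,w)$ for the Hermitian one. As in \cite{sz}, put
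$$
\psi_2(v,w):=\langle v,w\rangle-\tfrac12\|v\|^2-\tfrac12\|w\|^2
=-\tfrac12\|v-w\|^2-i\,\omega(v,w).
$$
The symbol $O_j$ stands for a smooth function vanishing to order at least $j$ at the
origin of the variables at hand.

Sections of $A^{\otimes k}$ are identified with functions on $X$ satisfying
$s(tx)=t^ks(x)$ for $t\in S^1$. Then $g\in G$ and $\widetilde\gamma_k$ act by
composition with $g^{-1}$ and $\gamma^{-1}$. The ordinary Szeg\"o kernel is
$\Pi_k(x,x')=\sum_js_j(x)\,\overline{s_j(x')}$, where $(s_j)$ is an orthonormal basis
of $H^0(M,A^{\otimes k})$. Let us state the two results to be used.

\medskip
\noindent\textbf{The Szeg\"o kernel.} The following facts go back to \cite{bs}. See
\cite[Proposition 4.1]{dlm} for (K1), and \cite[\S2 and Theorem 3.1]{bbs} for an
elementary proof of (K2).
\begin{description}
\item[(K1)] $\Pi_k=O(k^{-\infty})$ uniformly on compact sets of pairs $(x,x')$ lying
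over distinct points of $M$.
\item[(K2)] Let $\sigma$ be a holomorphic frame of $A^*$ near a point of $M$, with
$\|\sigma\|^2=e^\varphi$. Over a smaller neighborhood, uniformly and for every $R\ge1$,
\begin{gather*}
\Pi_k=\left(\frac k\pi\right)^{\rd}E^k\sum_{j=0}^{R-1}k^{-j}\,b_j+O(k^{\rd-R}),\\
E\big(t\,\sigma(z),t'\sigma(z')\big):=t\,\overline{t'}\,e^{\psi(z,z')}.
\end{gather*}
Here $\psi$ and the $b_j$ are smooth functions of $(z,z')$, $b_0=1$, and $|E|\le1$ on
pairs of points of $X$. Moreover $\psi(z,z)=\varphi(z)$, and $\psi$ is holomorphic in
$z$ and antiholomorphic in $z'$ to infinite order along $z=z'$.
\end{description}
Thus the Taylor series of $E$ along the diagonal is the polarization of that of the
function $\|\cdot\|^2$ on $A^*$. It may be computed in any holomorphic frame and
coordinates.

\medskip
\noindent\textbf{Stationary phase} \cite[Theorems 7.7.1 and 7.7.5, and \S3.4]{hor}.
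Let $\phi$ and $a$ be smooth complex functions on an open subset of $\mathbb R^r$,
with $\Re\phi\le0$ and $a$ compactly supported.
\begin{description}
\item[(S1)] If $d\phi\ne0$ on the support of $a$, then
$\int a\,e^{k\phi}\,dy=O(k^{-\infty})$.
\item[(S2)] If $\phi=Q+O_3$ for a nondegenerate complex quadratic form $Q$, and $a$
is supported close enough to $0$, then there are differential operators $L_j$ with
$$
\int a\,e^{k\phi}\,dy\sim k^{-r/2}\,\mathcal G(Q)
\Big(a(0)+\sum_{j\ge1}k^{-j}L_ja(0)\Big).
$$
Here $\mathcal G(Q)=\det(-Q''/2\pi)^{-1/2}$. The branch is continuous on the
nondegenerate forms with $\Re Q\le0$, and $\mathcal G(Q)=\int e^Q\,dy$ when $\Re Q$ is
negative definite. For a smooth family of such $\phi$ and $a$, the coefficients are
smooth and the statement is locally uniform in the parameter.
\end{description}

We begin by writing the trace as an integral over $G\times M$. By Schur orthogonality,
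the kernel of $P_{\varpi,k}$ is
$\dim(V_\varpi)\int_G\chi_\varpi(g)\,\Pi_k(gx,x')\,d\nu(g)$. This projector commutes
with $\widetilde\gamma_k$, so $\Psi_{\varpi,k}$ has the same trace as the finite rank
operator $\widetilde\gamma_kP_{\varpi,k}M_f$. Hence
\begin{equation}\label{eqn:trace}
\trace(\Psi_{\varpi,k})=\dim(V_\varpi)\int_{G\times M}
\chi_\varpi(g)\,f(m)\,\Pi_k(g\gamma^{-1}x,x)\,d\nu(g)\,\vol_M(m),
\end{equation}
where $x$ is any point of $X$ over $m$. Near a pair $(g,m)$ with $gm=\gamma m$, we can
apply (K2) to the integrand. Its exponential factor is the $k$-th power of
$$
\mathcal E(g,m):=E(g\gamma^{-1}x,x).
$$

\begin{lem}\label{lem:phase}
Suppose $gm=\gamma m$, so that $u:=g\gamma^{-1}$ fixes $m$. Let $U:=d_mu$, and let
$\lambda\in S^1$ be the scalar by which $u$ acts on the fiber of $X$ over $m$. For
small $(\xi,v)\in\mathfrak g\times T_mM$, and with $\zeta:=\xi_M(m)$, we have
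$$
\mathcal E\big(e^\xi g,\exp_mv\big)
=\lambda\,\exp\big(-i\,\Phi^\xi(m)+Q(\zeta,v)+O_3\big),
$$
where $Q(\zeta,v):=\psi_2(\zeta+Uv,v)-i\,\omega(\zeta,Uv)$.
\end{lem}

The local formulae (\ref{eqn:chart}) and (\ref{eqn:flow}) in the proof are known in
Heisenberg coordinates (\cite{sz}, \cite[Corollary 2.2]{p-tor}). We include their
derivation.

\medskip
\textit{Proof.} Fix $x$ over $m$. Let $x+v$ be the endpoint of the horizontal lift,
starting at $x$, of the geodesic $\exp_m(\tau v)$, $0\le\tau\le1$.

Choose holomorphic coordinates $z$ centered and unitary at $m$, and a frame $\sigma$
with $\sigma(m)=x$ and $\varphi=\|z\|^2+O_3$. Then
$\psi(z,z')=\langle z,z'\rangle+O_3$, and at $t\,\sigma(z)\in X$ we have
$$
\alpha=d\arg t+\Im\,\partial\varphi=d\arg t+\omega(z,dz)+O_2\,dz,
$$
with $\omega$ evaluated at $m$. The geodesic is $z=\tau v+O_2$ and $\omega(v,v)=0$, so
$x+v$ has coordinates $z=v+O_2$ and $\arg t=O_3$. In the chart
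$(\theta,v)\mapsto e^{i\theta}(x+v)$, therefore,
\begin{equation}\label{eqn:chart}
\alpha=d\theta+\omega(v,dv)+O_2\,dv,\qquad
E(x+w,x+v)=e^{\psi_2(w,v)+O_3}.
\end{equation}

Next write $e^{\tau\xi}(x+w)=e^{i\theta(\tau)}(x+w(\tau))$, with $\theta(0)=0$. In the
variables $(\xi,w)$ we have $\dot w(\tau)=\zeta+O_2$ and $w(\tau)=w+\tau\zeta+O_2$.
Evaluate $\alpha$ on the velocity of this curve. Since $\Phi^\xi$ is constant along it,
(\ref{eqn:chart}) and (\ref{eqn:moment}) give
$$
\dot\theta+\omega(w,\zeta)+O_3=-\Phi^\xi(\exp_mw)
=-\Phi^\xi(m)-2\,\omega(\zeta,w)+O_3.
$$
Integrating in $\tau$,
\begin{equation}\label{eqn:flow}
\theta(1)=-\Phi^\xi(m)-\omega(\zeta,w)+O_3,\qquad w(1)=w+\zeta+O_2.
\end{equation}

Finally, $u$ preserves geodesics and horizontal lifts, so $u(x+v)=\lambda\,(x+Uv)$.
Taking $w=Uv$, we get
$$
\mathcal E\big(e^\xi g,\exp_mv\big)
=\lambda\,e^{i\theta(1)}\,E\big(x+w(1),x+v\big),
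$$
and it remains to insert (\ref{eqn:chart}) and (\ref{eqn:flow}).
\hfill Q.E.D.

\medskip
Under the hypotheses of ii), let us specialize to $m\in\widetilde F_l$ and $g=g_m$.
Then $u^{-1}$ multiplies the fiber of $A$ at $m$ by $h_l$. So $u$ multiplies the dual
fiber by $h_l$, that is, $\lambda=h_l$.

Let $\mathfrak g_M(m)$ be the tangent space to the orbit $G\cdot m$. By
(\ref{eqn:moment}), $J\mathfrak g_M(m)$ is the normal space to $\Phi^{-1}(0)$, which
contains the orbit. Hence $\mathfrak g_M(m)$ is isotropic, and there is an orthogonal
decomposition
$$
T_mM=\mathfrak g_M(m)\oplus J\mathfrak g_M(m)\oplus H_m,
$$
in which $H_m$ is a complex subspace, identified unitarily with $T_{p(m)}M_0$. As $u$
preserves the orbit, the unitary map $U$ preserves all three summands. It acts on
$H_m$ as $d\gamma_0^{-1}$.

The normal space to $\widetilde F_l$ in $M$ is $J\mathfrak g_M(m)\oplus N_{l,p(m)}$.
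Accordingly, we introduce the Euclidean space and the quadratic form
$$
Y_m:=\mathfrak g_M(m)\oplus\mathfrak g_M(m)\oplus N_{l,p(m)},\qquad
Q_m(\zeta,\eta,n):=Q(\zeta,J\eta+n).
$$
Note that $\dim_{\mathbb R}Y_m=2(\rd-\rd_l)$.

\begin{lem}\label{lem:gauss}
$Q_m$ is nondegenerate, and $\mathcal G(Q_m)=\pi^{\rd-\rd_l}/c_l(\gamma)$.
\end{lem}

\textit{Proof.} The decomposition above gives
$$
Q_m=-\tfrac12\|\zeta\|^2-i\,(\zeta,U\eta+\eta)-\tfrac12\|U\eta-\eta\|^2+\psi_2(Un,n).
$$
For $\epsilon>0$ the form $Q_m-\epsilon\|\eta\|^2$ has negative definite real part,
because $U$ fixes no nonzero $n$. We integrate its exponential. The integral in
$\zeta$ is $(2\pi)^{\rg/2}\,e^{-\|U\eta+\eta\|^2/2}$. By the parallelogram law,
$$
\tfrac12\|U\eta+\eta\|^2+\tfrac12\|U\eta-\eta\|^2=2\,\|\eta\|^2,
$$
so the integral in $\eta$ contributes $\big(\pi/(2+\epsilon)\big)^{\rg/2}$. In a
unitary basis of $N_{l,p(m)}$ in which $U$ is diagonal, with eigenvalues
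$\mu_j\ne1$, we have $\psi_2(Un,n)=-\sum_j(1-\mu_j)|n_j|^2$. The integral in $n$ is
therefore $\prod_j\pi/(1-\mu_j)=\pi^{\rd-\rg-\rd_l}/c_l(\gamma)$. Altogether,
$$
\mathcal G\big(Q_m-\epsilon\|\eta\|^2\big)
=\left(\frac2{2+\epsilon}\right)^{\rg/2}\frac{\pi^{\rd-\rd_l}}{c_l(\gamma)}.
$$
This stays bounded as $\epsilon\to0$. Hence $\det Q_m''\ne0$, and the limit is
$\mathcal G(Q_m)$.
\hfill Q.E.D.

\medskip
We can now expand (\ref{eqn:trace}). Fix $(g_0,m_0)\in G\times M$, and let $\rho$ be a
smooth function, independent of $k$, supported in a sufficiently small neighborhood of
this point. Denote by $I_\rho(k)$ the integral in (\ref{eqn:trace}) with $\rho$
inserted.

If $g_0m_0\ne\gamma m_0$, then $I_\rho(k)=O(k^{-\infty})$ by (K1). Otherwise, write
$\mathcal E=\lambda\,e^\phi$ near $(g_0,m_0)$, with $\phi(g_0,m_0)=0$ and $\lambda$ as in
Lemma \ref{lem:phase}. By (K2), $\Re\phi\le0$ and for every $R$
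\begin{equation}\label{eqn:local}
I_\rho(k)=\left(\frac k\pi\right)^{\rd}\lambda^k\sum_{j=0}^{R-1}k^{-j}
\int_{G\times M}a_j\,e^{k\phi}\,d\nu\,\vol_M+O(k^{\rd-R}).
\end{equation}
The $a_j$ are smooth and supported in the support of $\rho$, and
$a_0=\rho\,\chi_\varpi f$. If $\Phi(m_0)\ne0$, Lemma \ref{lem:phase} shows that
$d\phi\ne0$ at $(g_0,m_0)$, and again $I_\rho(k)=O(k^{-\infty})$, now by (S1).

When $\Phi^{-1}(0)$ is empty, these two cases exhaust $G\times M$, so by a finite
partition of unity the trace is $O(k^{-\infty})$. Apply this with $f=1$ and
$\widetilde\gamma=\mathrm{id}$. The integer $\dim H^0(M,A^{\otimes k})_\varpi$ tends to
zero, and so vanishes for large $k$. This proves i).

In the situation of ii), the remaining case is that $m_0\in\widetilde F_l$ for some $l$
and $g_0=g_{m_0}$. For $m\in\widetilde F_l$ near $m_0$ and small
$y=(\zeta,\eta,n)\in Y_m$, consider the map
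$$
(m,y)\longmapsto\big(e^\xi g_m,\ \exp_m(J\eta+n)\big),\qquad
\text{where }\xi_M(m)=\zeta.
$$
Its second component does not involve $\zeta$, and is the normal exponential map of
$\widetilde F_l$. So its differential at $y=0$ is block triangular and invertible, and
it parametrizes a neighborhood of $(g_0,m_0)$. Let $V(m)$ be the Riemannian volume of
$G\cdot m$. The orbit map pulls the Riemannian density back to $V(m)\,d\nu$, and $d\nu$
is bi-invariant. Hence
$$
d\nu\,\vol_M=V(m)^{-1}\,dy\,\vol_{\widetilde F_l}(m)\qquad\text{at }y=0.
$$

By Lemma \ref{lem:phase}, $\phi(m,y)=Q_m(y)+O_3$ for each fixed $m$. Trivialize the
spaces $Y_m$ by a smooth orthonormal frame. By Lemma \ref{lem:gauss}, we may apply (S2)
in the variable $y$, with $m$ as a parameter, to each integral in (\ref{eqn:local}).
Integrating the result in $m$, and recalling that $R$ is arbitrary, we obtain constants
$C_{\rho a}$ with
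$$
I_\rho(k)\sim\left(\frac k\pi\right)^{\rd_l}\frac{h_l^k}{c_l(\gamma)}
\left(\chi_\varpi(F_l)\int_{\widetilde F_l}\rho(g_m,m)\,\frac{f(m)}{V(m)}\,
\vol_{\widetilde F_l}+\sum_{a\ge1}k^{-a}\,C_{\rho a}\right).
$$

Now sum over a finite partition of unity on $G\times M$ made of such functions $\rho$.
The graphs $\{(g_m,m):m\in\widetilde F_l\}$ are compact and disjoint, so we may assume
that a neighborhood meets one of them only if it is centered on it. For each $l$, the
integrals in the leading terms then add up to
$$
\int_{\widetilde F_l}\frac fV\,\vol_{\widetilde F_l}
=\int_{F_l}\overline f\,\vol_{F_l},
$$
since $p:\widetilde F_l\to F_l$ is a Riemannian submersion whose fibers are the orbits.
Multiplying by $\dim(V_\varpi)$ gives ii).
\hfill Q.E.D.

\end{document}
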